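\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Sharp Embeddings into Hyperfinite $L_p$-Spaces]{Sharp Complete Embeddings of Schatten Classes into Hyperfinite $L_p$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

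\begin{abstract}
Let $1\leq p<q\leq2$. Junge and Parcet embedded the Schatten class $\cS_q$ completely isomorphically into the $L_p$-space of a hyperfinite von Neumann algebra. We show that the optimal distortion of such an embedding is $1$ and that it is not attained. More precisely, no infinite-dimensional noncommutative $L_q$-space embeds completely isometrically into $L_p(\cM)$ with $\cM$ injective, whereas for every $\varepsilon>0$ the space $\cS_q$ embeds with distortion at most $1+\varepsilon$ when $\cM$ is the hyperfinite $\mathrm{III}_1$ factor. For the operator Hilbert space $OH$ and $p=1$, this replaces the constant $\sqrt2$ of Haagerup and Musat by $1+\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}
The distortion of an embedding $J\colon E\to F$ of operator spaces is
\[
 \dist(J)=\|J\|_{\cb}\,\|J^{-1}\colon J(E)\to E\|_{\cb}.
\]
Let $1\leq p<q\leq2$, and let $\cR$ and $\cR_\infty$ be the hyperfinite factors of types $\mathrm{II}_1$ and $\mathrm{III}_1$. As a Banach space, $L_q$ embeds isometrically into $L_p$ \cite{BDK}, and Junge \cite{Junge2000} obtained isometric embeddings of Schatten classes into hyperfinite noncommutative $L_p$-spaces.

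For operator spaces, Junge embedded $OH$, that is, $\ell_2$ with its natural structure, into a von Neumann algebra predual \cite{Junge2005} and then into $L_1(\cR_\infty)$ \cite{Junge2006}. Xu \cite{Xu} treated the row and column subspaces of $\cS_q$. Junge and Parcet \cite{JP} embedded every $L_q(\mathcal N)$ into some $L_p(\cM)$, with $\cM$ hyperfinite if $\mathcal N$ is. For $\cS_q$ the algebra $\cM$ cannot be semifinite \cite{Pisier2004,Xu}. These constructions rest on Khintchine or Rosenthal inequalities and lose a constant. The best bound we know of is that of Haagerup and Musat \cite{HM}, who found
\[
 J\colon OH\to L_1(\cR_\infty),\qquad \dist(J)\leq\sqrt2 .
\]
The introductions of \cite{HM} and \cite{JP} both ask for completely isometric embeddings, without prescribing the target algebra.

We settle this problem for hyperfinite (equivalently, injective) targets, and we find the optimal distortion for $\cS_q$.

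\begin{theorem}\label{thm:main}
Let $1\leq p<q\leq2$. There is $n_0=n_0(p,q)$ such that $\ell_q^{n_0}$ does not embed completely isometrically into $L_p(\cM)$ for any injective von Neumann algebra $\cM$. Hence neither does any infinite-dimensional space $L_q(\mathcal N)$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
Let $1\leq p<q\leq2$ and $\varepsilon>0$. There is an embedding $J\colon\cS_q\to L_p(\cR_\infty)$ with $\dist(J)\leq1+\varepsilon$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:sharp} covers $\ell_q$, the row and column subspaces of $\cS_q$, and $OH\cong\cS_2$. A single map $J$ works on the whole infinite-dimensional space and at all matrix levels.
\end{remark}

Our starting point is a device from Qiu's proof of the sharp quasi-reverse Minkowski inequality \cite[Lemma~3.2 and Theorem~3.4]{Qiu}. Positive matrices $H_k$ are divided by their square function $H=(\sum H_k^2)^{1/2}$, so that the $H_kH^{-1}$ become Kraus operators of a channel. This produces an $\cS_2$-contraction, which is interpolated with an $\cS_\infty$-contraction at no cost. We use a one-sided form of the device to compute the matrix norms of $\ell_q$ exactly. These norms turn out to be unchanged when two coordinates are exchanged under the control of a projection. As in the theorem of K\"ostler and Speicher \cite{KS}, such a symmetry forces free behaviour, and this contradicts injectivity. For Theorem~\ref{thm:sharp}, a similar normalization gives an exact variational formula, which takes the place of the Khintchine inequality.

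\section{Preliminaries}
Throughout, $1\leq p<q\leq2$, and $r\geq4$ and $\gamma$ are defined by
\[
 \frac1p=\frac1q+\frac2r,\qquad \gamma=\frac12+\frac1r .
\]
Constants denoted by $C$ depend only on $p$ and $q$. Identity tensor factors are often omitted. If $\tau$ is a trace, we also write $\tau$ for $\Tr\otimes\tau$.

The Haagerup spaces $L_p(\cM)$ carry their natural operator space structure. We use three facts from \cite{Pisier1998}. The cb-norm of $J\colon E\to F$ is the supremum over $d$ of the norms of $\id\otimes J\colon\cS_p^d(E)\to\cS_p^d(F)$. One has $\cS_p^d(L_p(\cM))=L_p(M_d\otimes\cM)$. Finally, the norm of $y\in M_d\otimes M_n$ in $\cS_p^d(\cS_q)$ is
\begin{equation}\label{eq:norm}
 \tn{y}=\inf\{\|\alpha\|_r\|z\|_q\|\beta\|_r:\ y=\alpha z\beta,\ \alpha,\beta\in M_d\text{ positive definite}\}.
\end{equation}
The same formula applies to rectangular coefficients. We view $\ell_q$, with basis $(e_k)$, as the diagonal of $\cS_q$.

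For an operator $x$ that is measurable with respect to a trace $\tau$, put
\[
 \Lambda(x)=\tau\log(1+x^*x)=\Lambda(x^*).
\]
For $0<s<2$, a change of variables gives
\begin{equation}\label{eq:integral}
 \kappa_s\,\tau(|x|^s)=\int_0^\infty\Lambda(t^{1/s}x)\frac{dt}{t^2},
 \qquad \kappa_s=\int_0^\infty\log(1+t^{-2/s})\,dt .
\end{equation}
When $\tau$ is finite, the Fuglede--Kadison determinant is multiplicative: $\tau\log(b^*ab)=\tau\log a+\tau\log(b^*b)$ for invertible $a\geq0$ and invertible $b$. For a concave function $\phi$ on $[0,\infty)$ and $u>0$, we write $\phi^*(u)=\sup_{\xi\geq0}(\phi(\xi)-u\xi)$.

A \emph{tracial algebra} is a von Neumann algebra with a faithful normal tracial state. Circular variables have variance $1$, hence norm $2$. A \emph{circular matrix} is a matrix of $*$-free circular variables, and distinct circular matrices have $*$-free entries. Suppose that free circular variables $c_i$ are free from $\cB$, and let $E$ be the entrywise expectation onto $\cB$. The free Wick formula \cite{Speicher} applies to products of expressions $\sum_iA_ic_iB_i$ and their adjoints, where $A_i,B_i$ are matrices over $\cB$. It says that $E$ of such a product is the sum, over noncrossing pairings of the factors, of the nested expectations of the pairs. For a circular matrix $c$ and a matrix $b$ over $\cB$ of the appropriate size,
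\[
 E(cbc^*)=\tau(b)1,\qquad E(c^*bc)=\tau(b)1,\qquad E(cbc)=0 .
\]

\section{Auxiliary results}
We begin with the matrix norms of $\ell_q$. Call a factorization $a_k=\alpha z_k\beta$ of finitely many matrices \emph{balanced} if $\alpha,\beta$ are positive definite and
\[
 \sum_k|z_k^*|^q=\alpha^r,\qquad \sum_k|z_k|^q=\beta^r .
\]
Interpolation estimates like \eqref{eq:contraction} below also appear in Beigi's work on data processing \cite{Beigi}.

\begin{lemma}\label{lem:balanced}
Every balanced factorization satisfies
\[
 \tn{\textstyle\sum_k a_k\otimes e_k}^p=\sum_k\|z_k\|_q^q .
\]
A balanced factorization exists if the $a_k$ are invertible.
\end{lemma}

\begin{proof}
Let $S=\sum_k\|z_k\|_q^q=\Tr\alpha^r=\Tr\beta^r$. By \eqref{eq:norm}, the norm is at most $S^{1/p}$.

For the converse, put $H_k=|z_k^*|^{q/2}$ and $H=(\sum_kH_k^2)^{1/2}=\alpha^{r/2}$. Then $\sum_k|H_kH^{-1}|^2=1$. With powers taken on supports, the analytic family of maps
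\[
 T\longmapsto(H_k^\zeta H^{-\zeta}T)_k
\]
is therefore contractive from $\cS_2$ to $\ell_2(\cS_2)$ when $\Re\zeta=1$. It is contractive from $\cS_\infty$ to $\ell_\infty(\cS_\infty)$ when $\Re\zeta=0$. Stein interpolation at $\zeta=2/r$, and the same argument for the adjoints, give
\begin{equation}\label{eq:contraction}
 \sum_k\bigl\||z_k^*|^{q/r}\alpha^{-1}T\bigr\|_r^r\leq\|T\|_r^r,
 \qquad
 \sum_k\bigl\|T\beta^{-1}|z_k|^{q/r}\bigr\|_r^r\leq\|T\|_r^r .
\end{equation}
Let $a_k=\alpha'z_k'\beta'$ be any other factorization, let $z_k=v_k|z_k|$ be the polar decomposition, and let $p'$ be conjugate to $p$. Since $q/p'+2q/r+1=q$,
\[
 S=\sum_k\Tr\Bigl[\bigl(|z_k|^{q/p'}v_k^*\bigr)\bigl(|z_k^*|^{q/r}\alpha^{-1}\alpha'\bigr)\,z_k'\,\bigl(\beta'\beta^{-1}|z_k|^{q/r}\bigr)\Bigr].
\]
H\"older's inequality with exponents $p',r,q,r$ and \eqref{eq:contraction} yield $S\leq S^{1/p'}\|\alpha'\|_r\|z'\|_q\|\beta'\|_r$. This proves the formula.

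For existence, minimize
\[
 \frac1q\sum_k\|\alpha^{-1}a_k\beta^{-1}\|_q^q+\frac1r\|\alpha\|_r^r+\frac1r\|\beta\|_r^r
\]
over invertible $\alpha,\beta$. On a sublevel set $\alpha$, $\beta$ and $z_k=\alpha^{-1}a_k\beta^{-1}$ are bounded, hence so are $\alpha^{-1}$ and $\beta^{-1}$. Thus a minimizer exists, and by polar decomposition we may take $\alpha,\beta$ positive. Replacing $\alpha$ by $\alpha e^{tT}$ with $T$ Hermitian and differentiating at $t=0$ gives $\Tr T(\alpha^r-\sum_k|z_k^*|^q)=0$. The equation for $\beta$ follows in the same way.
\end{proof}

\begin{corollary}\label{cor:swap}
Let $a_{\pm1},\dots,a_{\pm n}$ be matrices of the same size and let $Q_1,\dots,Q_n\in M_\mu$ be projections. Put $\tilde a_{\pm k}=a_{\pm k}\otimes Q_k+a_{\mp k}\otimes(1-Q_k)$. Then
\[
 \tn{\textstyle\sum_k\tilde a_k\otimes e_k}^p=\mu\,\tn{\textstyle\sum_ka_k\otimes e_k}^p .
\]
\end{corollary}

\begin{proof}
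By padding with zeros and by continuity, we may assume that the $a_k$ are invertible. Take a balanced factorization $a_k=\alpha z_k\beta$, and form $\tilde z_k$ from the $z_k$ as above. Then
\[
 |\tilde z_k|^q+|\tilde z_{-k}|^q=(|z_k|^q+|z_{-k}|^q)\otimes1,
\]
and likewise for the adjoints. So $\tilde a_k=(\alpha\otimes1)\tilde z_k(\beta\otimes1)$ is balanced, and Lemma~\ref{lem:balanced} applies to both sides.
\end{proof}

The rest of this section is needed only for Theorem~\ref{thm:sharp}. For $d=1$, formulas of the following type are familiar from random matrix theory; see \cite{HLN}.

\begin{lemma}\label{lem:det}
Let $D\in M_{m_1}$ be positive definite, let $c$ be an $m_1\times m_2$ circular matrix whose entries are free from $\cB$, and let $Z\in M_d\otimes M_{m_2,m_3}\otimes\cB$. With $\phi(\xi)=\Tr\log(1+\xi D^2)$,
\[
 \Lambda(DcZ)=\min_{u\in M_d,\ u>0}\bigl\{\Tr\phi^*(u)+\Lambda(u^{1/2}Z)\bigr\}.
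\]
\end{lemma}

\begin{proof}
Let $X=DcZ$, and let $\mathcal T=\id_{M_d}\otimes\Tr\otimes\tau$. For $\lambda\geq0$ define
\begin{align*}
 R&=E(1+\lambda XX^*)^{-1}, & u&=\mathcal T(DRD),\\
 R'&=E(1+\lambda X^*X)^{-1}, & w&=\lambda\,\mathcal T(ZR'Z^*).
\end{align*}
Sorting the pairings in the Wick formula by the partner of the first factor, we get
\[
 E[(XX^*)^{k+1}]=\sum_{j=0}^kE\bigl[X\,E[(X^*X)^j]\,X^*\bigr]\,E[(XX^*)^{k-j}].
\]
Hence $1-R=\lambda E(XR'X^*)R$ for small $\lambda$, and by analyticity for all $\lambda\geq0$. Together with the same identity for $X^*$, this gives
\[
 R=(1+w\otimes D^2)^{-1},\qquad R'=(1+\lambda Z^*uZ)^{-1},\qquad u=\phi'(w).
\]
It follows that
\[
 \Lambda(\sqrt\lambda X)=\Tr\phi(w)-\Tr(uw)+\tau\log(1+\lambda Z^*uZ).
\]
Indeed, both sides vanish at $\lambda=0$. The derivative of the left side is $\tau(1-R)/\lambda=\Tr(uw)/\lambda$. On the right, the terms containing the derivatives of $u$ and $w$ cancel, leaving $\tau(R'Z^*uZ)=\Tr(uw)/\lambda$. Now set $\lambda=1$. Since $u=\phi'(w)$, we obtain $\Lambda(X)=\Tr\phi^*(u)+\Lambda(u^{1/2}Z)$.

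To see that this $u$ is a minimizer, let $T$ be Hermitian and $u_t=u^{1/2}e^{tT}u^{1/2}$. Every positive definite matrix arises as $u_1$. The operator $K=u^{1/2}Z(R')^{1/2}$ satisfies the channel normalization $R'+K^*K=1$. Multiplicativity of the determinant and the operator Jensen inequality give
\begin{equation}\label{eq:tangent}
 \Lambda(u_1^{1/2}Z)-\Lambda(u^{1/2}Z)=\tau\log(R'+K^*e^TK)\geq\tau(K^*TK)=\Tr(Tuw).
\end{equation}
The function $\phi^*$ is $C^1$, has derivative $-\xi$ at $\phi'(\xi)$, and vanishes beyond $\phi'(0)$. As $\xi\phi'(\xi)$ increases, $\theta\mapsto\phi^*(e^\theta)$ is convex. The sum of the logarithms of the $k$ largest eigenvalues of $u_t$ is $2\log\|\wedge^k(e^{tT/2}u^{1/2})\|_\infty$. It is convex in $t$ by the three lines theorem, and affine when $k=d$. By majorization, $t\mapsto\Tr\phi^*(u_t)$ is convex. Its derivative at $0$ is $-\Tr(Tuw)$, so
\[
 \Tr\phi^*(u_1)-\Tr\phi^*(u)\geq-\Tr(Tuw).
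\]
Adding this to \eqref{eq:tangent} proves minimality.
\end{proof}

The next two results let us replace infinitely many free variables by elements of $\cR$.

\begin{lemma}\label{lem:continuity}
Let $(g_i^{(N)})_{i=0}^n$ be uniformly bounded tuples in tracial algebras, converging in $*$-distribution to $(g_i)_{i=0}^n$. For a tracial algebra $\cB$ and $Y_{ij}\in M_d\otimes\cB$, form
\[
 X_N=\sum_{i,j}g_i^{(N)}Y_{ij}g_j^{(N)},\qquad X=\sum_{i,j}g_iY_{ij}g_j
\]
in the free products with $\cB$. Then
\[
 \bigl|\|X_N\|_p^p-\|X\|_p^p\bigr|\leq\varepsilon_N\sum_{i,j}\|Y_{ij}\|_p^p,
\]
where $\varepsilon_N\to0$ does not depend on $d$, $\cB$ or the $Y_{ij}$.
\end{lemma}

\begin{proof}
Fix $K>0$, and put
\[
 f(x)=\tau\bigl(x^*x(1+x^*x)^{-1}\bigr),\qquad
 \sigma(Y)=\sum_{i,j}\tau\min(1,|Y_{ij}|^2/K^2).
\]
It suffices to show that $|f(X_N)-f(X)|\leq3\sigma(Y)$ for $N\geq N(K)$, uniformly in $d,\cB,Y$. Indeed, applying this to $Y/\lambda$ and integrating against $\lambda^{p-1}d\lambda$ gives the assertion with $\varepsilon_N\leq CK^{-p}$.

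Replace $Y_{ij}$ by $Y_{ij}1_{[0,K]}(|Y_{ij}|)$, and keep the notation $\sigma$ for the original value of $\sigma(Y)$. This changes $X$ and $X_N$ by operators whose supports have trace at most $\sigma$. By the singular value inequalities of \cite{FK}, it changes each of $f(X)$ and $f(X_N)$ by at most $\sigma$. Now $\|Y_{ij}\|_\infty\leq K$ and $\sum\|Y_{ij}\|_2^2\leq K^2\sigma$. The operator norms of $X$ and $X_N$ are $O(K)$, and their squared $L_2$-norms are $O(K^2\sigma)$. Approximating $(1+\xi)^{-1}$ uniformly by polynomials, we are reduced to proving, for fixed $k\geq1$, that
\[
 |\tau((X_N^*X_N)^k)-\tau((X^*X)^k)|\leq o(1)\,\sigma
\]
uniformly. These moments are sums of a fixed number of terms $\tau(a_1Y_1\cdots a_{2k}Y_{2k})$, where each $a_l$ is a $*$-monomial in the tuple and each $Y_l$ is some $Y_{ij}$ or $Y_{ij}^*$. The formula for mixed moments of free variables \cite[Theorem~14.4]{NS}, applied entrywise, writes such a term as
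\[
 \sum_{\pi\in NC(2k)}\mathrm{cum}_\pi(a_1,\dots,a_{2k})\,\Tr E_{\pi^c}(Y_1,\dots,Y_{2k}).
\]
Here $\mathrm{cum}_\pi$ is the free cumulant, $\pi^c$ is the Kreweras complement, and $E_{\pi^c}$ is the nested application of $\id\otimes\tau$. The cumulants converge as $N\to\infty$. The second factor does not depend on $N$. By H\"older's inequality and the contractivity of conditional expectations, its modulus is at most $\prod_l\|Y_l\|_{2k}\leq K^{2k}\sigma$.
\end{proof}

\begin{proposition}\label{prop:transfer}
Let $c_1,c_2,\dots$ be free circular variables and let $\varepsilon>0$. There are $g_1,g_2,\ldots\in\cR$ such that
\[
 \bigl|\|P(g)\|_p^p-\|P(c)\|_p^p\bigr|\leq\varepsilon\|P(c)\|_p^p
\]
for all finite sums $P(c)=\sum a_i\otimes c_i$ and $P(c)=\sum a_{ij}\otimes c_ic_j$ with matrix coefficients of any size.
\end{proposition}

\begin{proof}
Let $\cB_n$ be generated by the $c_j$ with $j>n$. We choose an increasing sequence of matrix algebras $\mathbb C=\cR_0\subset\cR_1\subset\cdots$ and elements $g_n\in\cR_n$. Write
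\[
 P_n=P(g_1,\dots,g_n,c_{n+1},c_{n+2},\dots),
\]
computed over $\cR_n*\cB_n$. Suppose that $g_1,\dots,g_{n-1}$ have been chosen. Put $c_0=1$ and sort the monomials of $P$ to get
\[
 P(c)=\sum_{i,j=0}^nc_iY_{ij}c_j,
\]
where the $Y_{ij}$ are matrices over $\cB_n$. Let $E$ be the expectation onto $\cB_n$. In degree two, for $1\leq i,j\leq n$,
\[
 Y_{00}=E(P(c)),\qquad Y_{i0}=E(c_i^*P(c)),\qquad Y_{0j}=E(P(c)c_j^*),
\]
and $Y_{ij}=a_{ij}=(\id\otimes\tau)(c_j^*c_i^*P(c))$. In degree one we use the first two formulas and set the other terms to zero. In both cases all the $Y_{ij}$ have $L_p$-norm at most $4\|P(c)\|_p$.

Normalized complex Ginibre matrices in $\cR_{n-1}\otimes M_N$ are almost surely bounded in norm, and they converge almost surely in $*$-distribution to a circular variable free from $\cR_{n-1}$. This is Voiculescu's theorem in its almost sure form; see \cite[Section~4.3]{HiaiPetz}. Apply Lemma~\ref{lem:continuity} to the limit tuple $(1,g_1,\dots,g_{n-1},c_n)$ and to $\cB=\cB_n$. We obtain $N\geq2$ and $g_n\in\cR_n=\cR_{n-1}\otimes M_N$ such that
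\[
 \bigl|\|P_n\|_p^p-\|P_{n-1}\|_p^p\bigr|\leq2^{-n}\varepsilon\|P(c)\|_p^p
 \qquad\text{for every }P .
\]
The $\cR_n$ generate $\cR$. Since $P_0=P(c)$ and $P_n=P(g)$ for large $n$, summing over $n$ finishes the proof.
\end{proof}

\section{Proof of the main theorem}
We recover joint moments from matrix norms, in the spirit of the Plotkin--Rudin theorem and its noncommutative version by de la Salle \cite{Salle}. The moments are taken in the continuous core $(\widetilde\cM,\tau)$ of $\cM$. An element $x\in L_p(\cM)$ is a $\tau$-measurable operator with singular value function $t^{-1/p}\|x\|_p$ \cite[Lemma~4.8]{FK}. Therefore
\begin{equation}\label{eq:core}
 \Lambda(x)=\kappa_p\|x\|_p^p ,
\end{equation}
and the same holds for matrices over $L_p(\cM)$.

\begin{lemma}\label{lem:moments}
Let $(x_k)$ be a finite family in $L_p(\cM)$, let $\theta_k\geq0$, and put $P_k=x_kx_k^*(1+x_kx_k^*)^{-1}$. Then, with $0$ as an additional row index,
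\begin{equation}\label{eq:moments}
 \tau\log\Bigl(1+\sum_k\theta_kP_k\Bigr)
 =\kappa_p\Bigl\|\sum_k(\sqrt{\theta_k}\,e_{0k}+e_{kk})\otimes x_k\Bigr\|_p^p-\kappa_p\sum_k\|x_k\|_p^p .
\end{equation}
\end{lemma}

\begin{proof}
The matrix $X$ on the right consists of the row $b=(\sqrt{\theta_k}x_k)_k$ above the diagonal matrix $\Delta=\operatorname{diag}(x_k)$. We have
\[
 X^*X=\Delta^*\Delta+b^*b,\qquad b(1+\Delta^*\Delta)^{-1}b^*=\sum_k\theta_kP_k .
\]
In view of \eqref{eq:core}, we must show that $\Lambda(X)=\Lambda(\Delta)+\tau\log(1+\sum\theta_kP_k)$. If each $x_k$ is replaced by $x_k1_{[1/j,j]}(|x_k|)$, all operators are bounded and lie in a corner of finite trace. The identity then follows from multiplicativity of the determinant. As $j\to\infty$, the truncated versions of $XX^*$, $\Delta\Delta^*$ and $P_k$ increase and converge in measure to the original ones. All three terms converge by \cite[Lemma~3.4]{FK} and Fatou's lemma.
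\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cM$ be injective, and let $x_{\pm1},\dots,x_{\pm n}\in L_p(\cM)$ be the image of the basis of $\ell_q^{2n}$ under a complete isometry. The operators $P_k$ of Lemma~\ref{lem:moments} are positive contractions with $\tau(P_k)\leq\Lambda(x_k)=\kappa_p$. Put
\[
 Y_k=P_k-P_{-k},\qquad 1\leq k\leq n .
\]

\emph{Step 1: the $Y_k$ satisfy a free norm bound.}
Let $U_k=2Q_k-1\in M_\mu$ be self-adjoint unitaries, and put
\[
 \tilde x_{\pm k}=Q_k\otimes x_{\pm k}+(1-Q_k)\otimes x_{\mp k}.
\]
The associated contractions are $\tilde P_{\pm k}=Q_k\otimes P_{\pm k}+(1-Q_k)\otimes P_{\mp k}$. By Corollary~\ref{cor:swap}, passing from $x_k$ to $\tilde x_k$ multiplies the right side of \eqref{eq:moments} by $\mu$. Expanding the logarithm for small $\theta_k$, we obtain
\[
 \mu^{-1}\tau\Bigl[\Bigl(\sum_k\theta_k\tilde P_k\Bigr)^j\Bigr]=\tau\Bigl[\Bigl(\sum_k\theta_kP_k\Bigr)^j\Bigr],\qquad j\geq1 .
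\]
Both sides are polynomials in the $\theta_k$, so we may take $\theta_{\pm k}=\pm1$. This gives
\begin{equation}\label{eq:absorb}
 \mu^{-1}\tau\Bigl[\Bigl(\sum_{k=1}^nU_k\otimes Y_k\Bigr)^j\Bigr]=\tau\Bigl[\Bigl(\sum_{k=1}^nY_k\Bigr)^j\Bigr].
\end{equation}
Let $\lambda_1,\dots,\lambda_n$ be the generators of $\mathbb Z_2*\cdots*\mathbb Z_2$ in the left regular representation. This group is residually finite. Using a finite quotient that is injective on words of length at most $j$, we see that \eqref{eq:absorb} also holds for $U_k=\lambda_k$, with the group trace in place of $\mu^{-1}\Tr$. Let $j\to\infty$ through even integers. As the traces are faithful,
\begin{equation}\label{eq:free-bound}
 \Bigl\|\sum_{k=1}^nU_k\otimes Y_k\Bigr\|_\infty=\Bigl\|\sum_{k=1}^n\lambda_k\otimes Y_k\Bigr\|_\infty\leq2\sqrt n .
\end{equation}
The last inequality is the argument of \cite{HP}: one has $\lambda_k=f_k\lambda_k+\lambda_kf_k$, where the projections $f_k$ onto the words beginning with the $k$th generator are mutually orthogonal, and $\|Y_k\|_\infty\leq1$.

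By convexity and compression, the bound $2\sqrt n$ in \eqref{eq:free-bound} holds in the minimal tensor norm for all self-adjoint contractions $U_k$ on any Hilbert space. The core $\widetilde\cM$ is a crossed product of $\cM$ by $\mathbb R$, so it is injective. Hence it is semidiscrete, which means that the product map on $\widetilde\cM\otimes\widetilde\cM'$ is contractive for the minimal norm; see \cite{Connes,BO}. Take $U_k$ to be right multiplication by $Y_k$ on $L_2(\widetilde\cM,\tau)$. For every projection $e\in\widetilde\cM$ of finite trace we get
\begin{equation}\label{eq:amenable}
 \sum_{k=1}^n\tau(eY_keY_k)\leq2\sqrt n\,\tau(e).
\end{equation}

\emph{Step 2: the $Y_k$ are not small.}
Formula \eqref{eq:moments} for the pair $x_k,x_{-k}$ shows that $\delta=\tau(Y_k^2)$ depends only on $p$ and $q$. If $\delta=0$, then $x_1x_1^*=x_{-1}x_{-1}^*$, and the row $(x_1\ \ x_{-1})$ has norm $\sqrt2$. On the other hand, apply Lemma~\ref{lem:balanced} with $z_1=(1\ \ 0)$, $z_{-1}=(0\ \ 1)$, $\alpha=2^{1/r}$ and $\beta=1$. It shows that this norm is $2^{1/q+1/r}>\sqrt2$. Thus $\delta>0$.

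\emph{Step 3: the $Y_k$ concentrate in a corner of bounded trace.}
Let $A=\frac1{2n}\sum_{k=1}^n(P_k+P_{-k})$ and $t>0$, and take $\theta_k=t/(2n)$ in \eqref{eq:moments}. Estimate the matrix norm there by \eqref{eq:norm}, with $\alpha=\operatorname{diag}(a,1,\dots,1)$ and $\beta=1$. By Young's inequality, its $p$th power is at most
\[
 \frac pr(a^r+4n)+\frac pq\,2n\Bigl(1+\frac t{2na^2}\Bigr)^{q/2}\leq2n+a^r+\frac t{a^2}.
\]
The choice $a^{r+2}=t$ gives $\tau\log(1+tA)\leq2\kappa_pt^{r/(r+2)}$. Let $e=1_{(1/t,\infty)}(A)$. Since $\tau(A)\leq\kappa_p$ and $\xi\leq2\log(1+\xi)$ on $[0,1]$,
\[
 \tau(e)\leq\kappa_pt,\qquad \tau(A(1-e))\leq4\kappa_pt^{-2/(r+2)} .
\]

Finally, $\tau(Y_k^2)\leq\tau(eY_keY_k)+2\tau(Y_k^2(1-e))$ and $Y_k^2\leq2(P_k+P_{-k})$. Averaging over $k$ and using \eqref{eq:amenable}, we arrive at
\[
 0<\delta\leq\frac{2\kappa_pt}{\sqrt n}+32\kappa_pt^{-2/(r+2)} .
\]
With $t=n^{1/4}$, this bounds $n$ in terms of $p$ and $q$, which proves the first assertion. An infinite-dimensional $L_q(\mathcal N)$ contains a sequence of positive unit vectors with orthogonal supports. Such a sequence spans $\ell_q$ completely isometrically, and the second assertion follows.
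\end{proof}

\section{Embeddings with distortion \texorpdfstring{$1+\varepsilon$}{1 + epsilon}}
The construction multiplies circular matrices by power weights, as in the product formula for free stable laws in Biane's appendix to \cite{BP}. The weights are a step version of the embezzling states of van Dam and Hayden \cite{vDH}.

Fix integers $m,\nu\geq2$, put $\rho=1+1/m$, and let $L=\nu^N$. Let $h$ be the diagonal matrix, indexed by $m\leq j<m2^L$, with entries
\[
 h_j=\frac1{i2^b}\quad\text{if}\quad i2^b\leq j<(i+1)2^b,\quad m\leq i<2m,\quad 0\leq b<L .
\]
Thus
\begin{equation}\label{eq:h}
 1\leq\theta h_j\leq\rho\qquad(j\leq\theta<j+1).
\end{equation}
Take circular matrices $c_k,c_k',c_{kl}$ of the size of $h$. For $y=(y_{kl})\in M_d\otimes M_n$, with $n\leq N$, define
\begin{equation}\label{eq:model}
 X(y)=\sum_{k,l}y_{kl}\otimes h^\gamma w_{kl}h^\gamma,
 \qquad
 w_{kl}=\begin{cases}c_kh^{1/q}c_l',&q<2,\\ c_{kl},&q=2.\end{cases}
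\end{equation}

In the next two lemmas $y,m,\nu$ are fixed and $N\to\infty$. The norm $\|X(y)\|_2$ stays bounded, since $\Tr h^a$ does for $a>1$. Every $W$ of the same size with $\|W\|_2=O(1)$ satisfies
\begin{equation}\label{eq:window}
 \kappa_p\|W\|_p^p=\int_1^{L2^L}\Lambda(t^{1/p}W)\frac{dt}{t^2}+O(1).
\end{equation}
This follows from \eqref{eq:integral}. For $t\leq1$ use $\Lambda(t^{1/p}W)\leq t^{2/p}\|W\|_2^2$. For $t\geq L2^L$ use the Jensen bound $\Lambda(t^{1/p}W)\leq dm2^L\log(1+t^{2/p}\|W\|_2^2)$.

\begin{lemma}\label{lem:asymptotic}
There is $K=K(p,q)>0$ such that, for invertible $y$,
\[
 K\tn y\leq\liminf_{N\to\infty}\frac{\|X(y)\|_p}{L^{1/p}}\leq\limsup_{N\to\infty}\frac{\|X(y)\|_p}{L^{1/p}}\leq\rho^3K\tn y .
\]
\end{lemma}

\begin{proof}
Let $\phi(\xi)=\Tr\log(1+\xi h^{2\gamma})$. Let $\psi(\xi)=\Tr\log(1+\xi h^{2/q})$ if $q<2$, and $\psi(\xi)=\xi$ if $q=2$. We claim that
\begin{equation}\label{eq:two-sided}
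 \Lambda(X(y))=\inf_{u,v>0}\bigl\{\Tr\phi^*(u)+\Tr\phi^*(v)+\Tr\psi(|u^{1/2}yv^{1/2}|^2)\bigr\},
\end{equation}
where $u,v\in M_d$. If $q<2$, then $X(y)=h^\gamma\mathbf c\,(y\otimes h^{1/q})\,\mathbf c'h^\gamma$, where $\mathbf c$ is the block row of the $c_k$ and $\mathbf c'$ is the block column of the $c_l'$. Apply Lemma~\ref{lem:det} to $\mathbf c$ and then, after taking adjoints, to $\mathbf c'$. If $q=2$, apply it to the block row of all the $c_{kl}$. The remaining term is $\Tr\phi(a)$ with $a=\sum y_{kl}^*uy_{kl}$, and $\Tr\phi(a)=\min_{v>0}\{\Tr\phi^*(v)+\Tr(va)\}$. This proves \eqref{eq:two-sided}.

For $2\leq A\leq\infty$, let $F_A(y)$ be the right side of \eqref{eq:two-sided} with $\phi,\psi$ replaced by
\[
 \phi_A(\xi)=\int_{1/A}^A\log(1+\xi\theta^{-2\gamma})\,d\theta,\qquad
 \psi_A(\xi)=\int_{1/A}^A\log(1+\xi\theta^{-2/q})\,d\theta ,
\]
except that $\psi_A(\xi)=\xi$ if $q=2$. The functions $\phi_\infty(\xi)$, $\phi_\infty^*(u)$ and $\psi_\infty(\xi)$ are positive multiples of $\xi^{1/(2\gamma)}$, $u^{-r/2}$ and $\xi^{q/2}$. Put $\alpha=u^{-1/2}$ and $\beta=v^{-1/2}$, and optimize over scalar multiples of $\alpha$ and $\beta$. By \eqref{eq:norm},
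\[
 F_\infty(y)=K_0\tn y^p,\qquad K_0=K_0(p,q)>0 .
\]
Moreover, $F_A(y)\uparrow F_\infty(y)$ as $A\to\infty$. The functions being minimized are continuous and increase pointwise to their limit, so it is enough to check that they have compact sublevel sets. On such a set $u^{-1}$ and $v^{-1}$ are bounded, because $\phi_A^*(0+)=\infty$. Then $u$ and $v$ are bounded, because $\psi_A(\infty)=\infty$ and $y$ is invertible.

By \eqref{eq:h}, $\phi\leq\rho\phi_\infty$ and $\psi\leq\rho\psi_\infty$. In particular,
\begin{equation}\label{eq:phi-star}
 \phi^*(u)\leq\rho\,\phi_\infty^*(u/\rho)\leq Cu^{-r/2}.
\end{equation}
Hence, for all $t>0$,
\[
 \Lambda(t^{1/p}X(y))\leq\rho F_\infty(\rho t^{1/p}y)\leq\rho^3tF_\infty(y).
\]
If $Am\leq t\leq m2^L/A$, then \eqref{eq:h} gives $\phi(\xi)\geq t\phi_A(t^{-2\gamma}\xi)$ and $\psi(\xi)\geq t\psi_A(t^{-2/q}\xi)$. The first inequality implies $\phi^*(u)\geq t\phi_A^*(t^{2/r}u)$. Rescaling $u$ and $v$ by $t^{2/r}$, we obtain for these $t$
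\[
 \Lambda(t^{1/p}X(y))\geq tF_A(y).
\]
Insert both bounds into \eqref{eq:window}, and let $N\to\infty$ and then $A\to\infty$. The lemma follows with $K^p=K_0\log2/\kappa_p$.
\end{proof}

To make the models for different $N$ compatible, we cut them into blocks. Say that $c_k$ and $c_k'$ have \emph{order} $k$, and that $c_{kl}$ has order $\max(k,l)$. Let $\pi_{k,b}$ be the coordinate projection onto
\[
 m2^{b\nu^k}\leq j<m2^{(b+1)\nu^k},\qquad 0\leq b<L\nu^{-k}.
\]
It is a spectral projection of $h$. Let $X^\circ(y)$ be obtained from \eqref{eq:model} by replacing each circular matrix $c$ of order $k$ by $c^\circ=\sum_b\pi_{k,b}\,c\,\pi_{k,b}$.

\begin{lemma}\label{lem:blocks}
One has
\[
 \limsup_{N\to\infty}\frac{\|X(y)-X^\circ(y)\|_p}{L^{1/p}}\leq\delta_\nu\tn y,
 \qquad \delta_\nu=C\sum_{k\geq1}k\nu^{-k/4}.
\]
\end{lemma}

\begin{proof}
Let $c$ have order $k$, and let $V=h^\gamma(c-c^\circ)h^a$, where $a=\gamma$ if $q=2$ and $a=1/q$ if $q<2$. Define $s\in[1,2)$ by $1/s=\gamma+a-1/2$. We first show that
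\begin{equation}\label{eq:V}
 \|V\|_s^s\leq CL\nu^{-k}.
\end{equation}
Let $V_+$ be the part of $V$ above the diagonal, and let $\ell$ run over the $L\nu^{-k}$ right endpoints of the blocks. By Jensen's inequality and \eqref{eq:h},
\[
 \|V_+\|_s^s\leq\Tr\bigl[(\id\otimes\tau)(V_+V_+^*)\bigr]^{s/2}
 \leq C\sum_\ell\sum_{1\leq i<\ell}i^{-\gamma s}\Bigl(\sum_{j\geq\ell}j^{-2a}\Bigr)^{s/2}.
\]
Since $1-\gamma s=(a-\frac12)s>0$, each $\ell$ contributes at most $C$. For the part below the diagonal, take adjoints and exchange $\gamma$ and $a$. This proves \eqref{eq:V}.

If $q=2$, then $s=p$ and $\|y_{kl}\|_p\leq\tn y$. There are $2k-1$ circular matrices of order $k$, so the triangle inequality finishes the proof.

Let $q<2$, so that $1/s=1/q+1/r=1/p-1/r$. By homogeneity we may assume that $y=\alpha z\beta$ as in \eqref{eq:norm}, with all three norms at most $1$. Replacing one circular matrix $c$ by $c^\circ$ amounts to applying a conditional expectation, which is an $L_p$-contraction. By telescoping, $\|X(y)-X^\circ(y)\|_p$ is at most the sum of the errors made by each single replacement in $X(y)$. For $c_k$ the error is
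\[
 W=(y_{k\bullet}\otimes V)\,\mathbf c'h^\gamma,
\]
where $y_{k\bullet}$ is the $k$th block row of $y$. Apply Lemma~\ref{lem:det} to $t^{1/p}W^*$, with the test matrix $u=(\eta t)^{-2/r}\beta^{-2}$, where $\eta=\nu^{-k/2}$. By \eqref{eq:phi-star},
\[
 \Lambda(t^{1/p}W)\leq C\eta t+\Lambda\bigl(t^{1/s}\eta^{-1/r}\,\alpha z_{k\bullet}\otimes V\bigr).
\]
We have $\|\alpha z_{k\bullet}\|_s\leq1$ and $s\leq r$. So \eqref{eq:window}, \eqref{eq:integral} and \eqref{eq:V} give
\[
 \limsup_{N\to\infty}L^{-1}\|W\|_p^p\leq C(\eta+\eta^{-s/r}\nu^{-k})\leq C\nu^{-k/2}.
\]
The error for $c_k'$ is estimated by taking adjoints. It remains to take $p$th roots and sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Define diagonal matrices
\[
 \Omega_0=\operatorname{diag}(1/i)_{m\leq i<2m},\qquad
 \Omega_k=\bigoplus_{b=0}^{\nu-1}2^{-b\nu^{k-1}}I_{2^{b\nu^{k-1}}}\quad(k\geq1),
\]
where $I_j$ is the identity of size $j$. Then $\Tr\Omega_k=\nu$ for $k\geq1$. Let $\cP$ be the infinite tensor product of the corresponding full matrix algebras with respect to the states with densities $\Omega_k/\Tr\Omega_k$. Let $\cP_N$ be the product of the factors with $k\leq N$, equipped with its usual trace. Expansion in base $\nu$ shows that, after reordering the basis,
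\[
 h=\Omega_0\otimes\cdots\otimes\Omega_N\in\cP_N .
\]
For $k\leq N$ we have
\[
 G_k:=\Omega_{k+1}\otimes\cdots\otimes\Omega_N=\sum_b2^{-b\nu^k}f_{k,b},
\]
where $f_{k,b}$ is a projection of rank $2^{b\nu^k}$ and $1\otimes f_{k,b}=\pi_{k,b}$.

For each symbol $c$ of order $k$ in \eqref{eq:model}, fix once and for all a circular matrix $\hat c$ of the size of $\cP_k$. Let $\widehat X_N(y)$ be obtained from \eqref{eq:model} by substituting $\tilde c=\hat c\otimes G_k^{-1/2}$ for $c$. Let $E=\id\otimes\tau$. A function $a$ of $h$ has the form $\sum_ba_b\otimes f_{k,b}$ with $a_b\in\cP_k$, and so
\[
 E(\tilde c\,a\,\tilde c^*)=E(\tilde c^*a\,\tilde c)=\sum_b2^{b\nu^k}\Tr(a_b)\,\pi_{k,b}=\sum_b\Tr(a\pi_{k,b})\,\pi_{k,b}.
\]
This is again a function of $h$, and $c^\circ$ gives the same value. All other covariances vanish in both families. By the Wick formula, $|\widehat X_N(y)|^2$ and $|X^\circ(y)|^2$ have the same moments. Hence
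\begin{equation}\label{eq:same}
 \|\widehat X_N(y)\|_p=\|X^\circ(y)\|_p .
\end{equation}

When $N$ increases by one, the new tensor factor $\Omega_{N+1}$ appears with exponent $2\gamma+1/q-1$ if $q<2$, and $2\gamma-1/2$ if $q=2$. Both exponents equal $1/p$. Thus $J_N(y)=\nu^{-N/p}\widehat X_N(y)$ satisfies
\begin{equation}\label{eq:compatible}
 J_{N+1}(y)=J_N(y)\otimes(\Omega_{N+1}/\nu)^{1/p}.
\end{equation}
In particular, $\|J_N(y)\|_p$ does not depend on $N\geq n$. Letting $N\to\infty$ in \eqref{eq:same} and using Lemmas~\ref{lem:asymptotic} and~\ref{lem:blocks}, we obtain
\begin{equation}\label{eq:final}
 (K-\delta_\nu)\tn y\leq\|J_N(y)\|_p\leq(\rho^3K+\delta_\nu)\tn y
\end{equation}
for invertible $y$. By continuity, \eqref{eq:final} holds for all $y\in M_d\otimes M_n$.

Each $J_N(y)$ is a polynomial of the kind considered in Proposition~\ref{prop:transfer}, in the countably many entries of the matrices $\hat c$. Substitute for these entries the elements of $\cR$ given by that proposition, with a parameter $0<\varepsilon'<1$. This preserves \eqref{eq:compatible} and changes $\|J_N(y)\|_p$ by a factor between $1-\varepsilon'$ and $1+\varepsilon'$. The maps $x\mapsto x\otimes(\Omega_{N+1}/\nu)^{1/p}$ are the connecting maps of the canonical complete isometries $L_p(\cP_N\otimes\cR)\to L_p(\cP\,\overline\otimes\,\cR)$. Taking $d=1$, we therefore get a single linear map $J$ from the finitely supported matrices into $L_p(\cP\,\overline\otimes\,\cR)$. The estimates for general $d$ show that $J$ extends to $\cS_q$ and that, once $\delta_\nu<K$,
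\[
 \dist(J)\leq\frac{1+\varepsilon'}{1-\varepsilon'}\cdot\frac{(1+1/m)^3K+\delta_\nu}{K-\delta_\nu}.
\]
This is at most $1+\varepsilon$ when $m,\nu$ are large and $\varepsilon'$ is small.

Finally, $\cP\,\overline\otimes\,\cR\,\overline\otimes\,\cR_\infty$ is an injective $\mathrm{III}_1$ factor with separable predual, so it is isomorphic to $\cR_\infty$ \cite{Haagerup}. Tensoring with a normal state of $\cR_\infty$ embeds $L_p(\cP\,\overline\otimes\,\cR)$ completely isometrically into $L_p(\cR_\infty)$.
\end{proof}

The construction uses the matrix units of $\cS_q$. It does not cover every hyperfinite $L_q$-space, and it leaves the following question.

\begin{question}
Let $1\leq p<q<2$ and $\varepsilon>0$. Does $L_q(\cR_\infty)$ embed into $L_p(\cR_\infty)$ with distortion at most $1+\varepsilon$?
\end{question}

\end{document}
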